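# Weak Diffusive Stability of Roll Solutions and the Critical Decay Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rolls of semilinear parabolic systems whose translational Bloch eigenvalue vanishes to an arbitrary order $2m_i$ in the $i$-th direction. For gradient systems and for even rolls, a linear decay rate $t^{-q}$ is shown to persist in the nonlinear flow whenever $q\ge 1-3/(2\max_i m_i)$. This threshold is optimal. Below it the decay estimate fails in every gradient system with a nonzero cubic energy coefficient, and Lyapunov instability occurs for every choice of the orders. The result contains the known $t^{-3/4}$ stability of Swift–Hohenberg rolls at the zigzag boundary, shows that this rate is exact, and extends to the Eckhaus boundary and to all dimensions. Stability is proved with a normal form of arbitrary order and a fixed-point argument, and instability with a gradient inequality for the energy.

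## 1 Introduction

Periodic stripes, or rolls, occur in convection, in chemical reactions and in many other extended systems. They come in families indexed by a wave number, and perturbations of a stable member relax diffusively. At the edge of the stable range a diffusion coefficient vanishes and the relaxation slows down. Chowdhary, Haberle, Ofori-Atta and Wu [1] proved that planar Swift–Hohenberg rolls stay nonlinearly stable at one such edge, the zigzag boundary. They asked how far linear decay can be weakened before nonlinear stability is lost. This paper determines the threshold.

We study
$$u_t=A(\partial)u+f(u),\qquad u(t,x)\in\mathbb R^N,\quad x=(x_1,x')\in\mathbb R^n. \tag{1.1}$$
Here $f$ is a polynomial, and $A(\partial)$ has order $2l$, constant real matrix coefficients, and satisfies $\operatorname{Re}(\bar z\cdot A(i\xi)z)\le (C-c|\xi|^{2l})|z|^2$. A *roll* is a nonconstant smooth $2\pi$-periodic equilibrium $u_*(x_1)$. The perturbation $v=u-u_*$ solves
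$$v_t=Lv+\mathcal N(v),\qquad L=A(\partial)+f'(u_*). \tag{1.2}$$
For $\nu\in\Omega=[-\frac12,\frac12]\times\mathbb R^{n-1}$, let $L(\nu)=e^{-i\nu\cdot x}Le^{i\nu\cdot x}$ act on $2\pi$-periodic functions of $x_1$. Fix integers $m_i\ge1$ and put $\rho(\nu)=\sum_i\nu_i^{2m_i}$. We always assume the following.

* **(H1)** The spectrum of $L(\nu)$, $\nu\in\Omega$, lies in the open left half plane, except for an algebraically simple eigenvalue $0$ at $\nu=0$.
* **(H2)** The continuation $\lambda(\nu)$ of this eigenvalue satisfies $\operatorname{Re}\lambda\le-c\rho$ near $0$.

For statements about sharpness we add:

* **(H3)** $|\lambda|\le C\rho$ near $0$.

For $1<p\le\infty$, let $X_p$ be the space of real $v$ with $\hat v\in L^1\cap L^p$. Set
$$\omega_i=\frac1{2m_i},\quad \gamma=\sum_i\omega_i,\quad q=\Big(1-\frac1p\Big)\gamma,\quad m=\max_i m_i,\quad q_c=1-\frac3{2m}.$$
The linear flow maps $X_p$ to $L^\infty$ with decay $t^{-q}$. Localized data correspond to $p=\infty$ and $q=\gamma$.

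The system is *gradient* if $A(\partial)$ is formally self-adjoint and $f=-\nabla V$. The roll is *even* if $A(-\partial)=A(\partial)$ and $u_*(-x_1)=u_*(x_1)$.

**Phase equations: Relevancy and irrelevancy of nonlinear terms.** Heuristically $u\approx u_*(x_1+\phi)$, where $\phi\sim t^{-q}$, $\partial_i\sim t^{-\omega_i}$, and the equation for $\phi$ contains only derivatives of $\phi$. Put $\omega(\alpha)=\sum_i\alpha_i\omega_i$. Following the power counting of [2], we give $M=\partial^{\alpha^1}\phi\cdots\partial^{\alpha^k}\phi$ the *index*
$$\iota(M)=(k-1)q+\sum_j\omega(\alpha^j),$$
and expect $M$ to be irrelevant if $\iota(M)>1$. With $\phi_i=\partial_i\phi$, the most dangerous terms are these.

| Term | Smallest index | Structure |
|---|---|---|
| $\phi_i\phi_j$ | $q+1/m$ | absent for gradient systems and even rolls |
| $\phi_i\phi_{jk}$ | $q+3/(2m)$ | always a divergence |
| degree $\ge3$ | $2q+3/(2m)$ | irrelevant if $q\ge q_c$ |

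This count suggests the threshold $q_c$. We prove that it is correct.

**Roll solutions: Previous results and open questions.** The Swift–Hohenberg equation
$$u_t=-(1+\Delta)^2u+\varepsilon^2u-u^3,\qquad 0<\varepsilon\ll1, \tag{1.3}$$
has rolls $u_p(kx_1)$. For $n=1$ they are spectrally stable between the Eckhaus boundaries $k_e^\pm$. For $n\ge2$ they are spectrally stable between the zigzag boundary $k_z$ and $k_e^+$ [3]. Nonlinear stability in the interior was proved by Schneider [4] for $n=1$ and by Uecker [5] for $n=2$. When all $m_i=1$, there are results for general reaction-diffusion systems [6, 7] and for bounded perturbations [8, 9].

The degenerate results we know of concern particular equations. Guillod, Schneider, Wittwer and Zimmermann [10] obtained $t^{-1/4}$ decay in $X_\infty$ for the one-dimensional Ginzburg–Landau equation at the Eckhaus boundary, and expected an extension to general systems. The theorem of [1] gives $t^{-3/4}$ decay in $X_\infty\cap L^2$ for (1.3) with $n=2$ and $k=k_z$. Bukieda [11] treats a different marginal case, with three quadratic tangencies, for the planar complex Ginzburg–Landau equation.

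Two questions are posed in [1]. Is there a critical linear rate at which nonlinear stability ends? Above it, does a general theorem give $\|v(t)\|_\infty\sim t^{-\gamma}$?

**Main results.**

**Theorem 1.1 (Stability).** *Assume (H1), (H2) and one of the following:*

* *(a) $q>1-1/m$;*
* *(b) the system is gradient or the roll is even, and $q\ge q_c$;*
* *(c) the system is gradient or the roll is even, $A$ is invariant under $x'\mapsto-x'$, $m_1=1$ and $m\le2$;*
* *(d) $A$ and $u_*$ are invariant under $x_1\mapsto-x_1$, $m_1=1$ and $p=\infty$.*

*Then there are $\delta_0,C>0$ such that, if $\delta:=\|v_0\|_{X_p}\le\delta_0$, the solution of (1.2) is global and*
$$\|v(t)\|_{X_p}\le C\delta,\qquad \|v(t)\|_\infty\le C\delta(1+t)^{-q}. \tag{1.4}$$

Under (H3), the substitution $\nu_i\to s^{\omega_i}\nu_i$ shows that $\lambda$ has no Taylor monomial $\nu^\alpha$ with $\omega(\alpha)<1$. Hence $\lambda=-\lambda_0+o(\rho)$, where $-\lambda_0$ collects those with $\omega(\alpha)=1$. Define
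$$\Gamma(X)=(2\pi)^{-n}\int e^{i\nu\cdot X-\lambda_0(\nu)}d\nu,\qquad S(t,x)=t^{-\gamma}\,\Gamma\Big(\frac{x_1}{t^{\omega_1}},\dots,\frac{x_n}{t^{\omega_n}}\Big)u_*'(x_1).$$
Let $\Phi_0^*\in\ker L(0)^*$ be such that $\Phi_0^*\cdot u_*'$ has mean one.

**Theorem 1.2 (Asymptotics).** *In Theorem 1.1 let $p=\infty$, assume (H3) and $v_0\in L^1$, and put $\mu_0=\int v_0\cdot\Phi_0^*\,dx$. Then*
$$\limsup_{t\to\infty}t^\gamma\|v(t)-\mu_0S(t)\|_\infty\le C\delta^2 .$$
*Except possibly in case (b) with $\gamma=q_c$, there is $\mu_\infty=\mu_0+O(\delta^2)$ such that $t^\gamma\|v(t)-\mu_\infty S(t)\|_\infty\to0$.*

In particular $\|v(t)\|_\infty\asymp t^{-\gamma}$ for large $t$ whenever $|\mu_0|\gg\delta^2$.

In a gradient system, $u_*$ continues to stationary rolls with wave vector $\mathbf e_1+\kappa$. Let $W(\kappa)$ be their mean energy density.

**Theorem 1.3 (Instability).** *Let (1.1) be gradient, assume (H1)–(H3), and let $q<q_c$. Suppose that $\partial_d^3W(0)\ne0$ for some direction $d$ with $m_d=m$.*

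1. *There are no constants $\delta_0,C$ for which (1.4) holds.*
2. *If $m_i\le2$ for all $i\ne d$, the roll is Lyapunov unstable. More precisely, there are $\eta_0>0$ and, for all large $T$, Schwartz data with $\|v_0\|_{X_p}\le CT^{q-q_c}$ whose solutions reach $\|v(t)\|_\infty=\eta_0$ by time $CT$.*

*Moreover, for every $(m_1,\dots,m_n)$ with $q<q_c$ there is a gradient system satisfying these hypotheses for which the instability in 2 holds.*

Thus all gradient rolls of a given spectral type are stable in $X_p$ if and only if $q\ge q_c$.

**Corollary 1.4.** *For small $\varepsilon$, the rolls of (1.3) behave as follows, and Theorem 1.2 applies in each case.*

| Wave number | $(m_1,\dots,m_n)$ | $\gamma$ | (1.4) holds |
|---|---|---|---|
| interior | $(1,\dots,1)$ | $n/2$ | for all $p>1$ |
| zigzag boundary, $n\ge2$ | $(1,2,\dots,2)$ | $(n+1)/4$ | for all $p>1$ |
| Eckhaus boundary | $(2,1,\dots,1)$ | $(2n-1)/4$ | iff $q\ge1/4$ |

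*At the Eckhaus boundary the roll is Lyapunov unstable in $X_p$ if $q<1/4$.*

The second row with $n=2$ and $p=\infty$ contains the theorem of [1].

**Remark 1.5.** For localized data in the plane, $\gamma\ge q_c$ holds exactly for the unordered pairs $(1,1)$, $(1,2)$, $(1,3)$, $(1,4)$ and $(2,2)$. The critical rate is therefore not a universal number. Type $(2,2)$ is stable with rate $t^{-1/2}$, while type $(1,5)$ can be unstable despite the faster linear rate $t^{-3/5}$.

**Remark 1.6.** We do not claim that the threshold in (a) is optimal, and we do not follow unstable solutions after they leave a neighborhood of the roll. For a prescribed system with two or more $m_i\ge3$, only statement 1 of Theorem 1.3 is proved.

Several tools are borrowed. Formal phase expansions and the change of variables in Section 4 are classical; see [12, 13, 7]. The Fourier-space iteration follows [14, 10, 1], and low-order normal forms were used in [6, 10]. The instability proof is modeled on Levine's concavity method [15] and reflects the known subcriticality of the Eckhaus bifurcation [16]. The new steps are a reduction of stability to power counting at arbitrary order (Sections 2 and 3) and a gradient inequality for the full energy (Section 4). The appendices contain a semigroup bound and the spectral analysis of (1.3).

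**Notation.**

* We write $v(x)=\int e^{i\nu\cdot x}\hat v(\nu)d\nu$, $|v|_s=\|\hat v\|_{L^s}$ and $\|v\|_s=\|v\|_{L^s}$. Then $\|v\|_\infty\le|v|_1$ and $|vw|_s\le|v|_1|w|_s$. Multiplication by smooth periodic functions is bounded in $|\cdot|_s$.
* The Bloch transform is $\mathcal Bv(\nu;\xi)=\sum_j\hat v(\nu+j\mathbf e_1)e^{ij\xi}$, and $\langle\cdot,\cdot\rangle$ is the averaged inner product on the circle.
* The symbols $\lambda$ and $\rho^b$ also denote Fourier multipliers, and $\tau=1+t$.

## 2 Nonlinear irrelevancy under a phase normal form

### 2.1 Mode filter and linear estimates

Let $\Phi(\nu)$ and $\Phi^*(\nu)$ be the eigenfunction and adjoint eigenfunction for $\lambda(\nu)$, normalized by $\langle\Phi(\nu),\Phi_0^*\rangle=\langle\Phi(\nu),\Phi^*(\nu)\rangle=1$. Write $\Phi(\nu)=\sum_\alpha\Phi_\alpha(i\nu)^\alpha$, so that $\Phi_0=u_*'$.

Fix $r<1/6$ so small that these objects are smooth, and the assumed bounds on $\lambda$ hold, for $|\nu|\le2r$. A function is *band-limited* if its Fourier transform is supported in $|\nu|\le r$. Let $\mathbf 1$ be the sharp Fourier cutoff to this ball, and define
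$$\mathcal E\phi=\int e^{i\nu\cdot x}\Phi(\nu;x_1)\hat\phi(\nu)\,d\nu,\qquad \widehat{\Pi v}(\nu)=1_{|\nu|\le r}\,\langle\mathcal Bv(\nu),\Phi^*(\nu)\rangle$$
for band-limited $\phi$. Both maps preserve real functions and are bounded in $|\cdot|_s$. Also $L\mathcal E=\mathcal E\lambda$ and $\Pi\mathcal E=\mathrm{Id}$.

**Lemma 2.1.** *For $1\le s\le\infty$, $b\ge0$ and band-limited $\phi$,*
$$|e^{tL}(1-\mathcal E\Pi)v|_s\le Ce^{-ct}|v|_s, \tag{2.1}$$
$$|\rho^be^{t\lambda}\phi|_s\le C\tau^{-b}|\phi|_s,\qquad |\rho^be^{t\lambda}\phi|_1\le C\tau^{-q-b}|\phi|_p. \tag{2.2}$$

*Proof.* Estimate (2.2) follows from (H2), Hölder's inequality and the scaling $\nu_i\to t^{-\omega_i}\nu_i$. For (2.1) see Appendix A. ∎

### 2.2 The formal phase equation

The *order* of a monomial is its total number of derivatives.

**Lemma 2.2.** *There are unique formal series*
$$U=u_*(\theta)+\sum_MU_M(\theta)M,\qquad P=\sum_MP_MM,$$
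*over nonconstant monomials in $\partial^\alpha\phi$, $|\alpha|\ge1$, with the following properties. The $U_M$ are smooth and periodic, $\langle U_M,\Phi_0^*\rangle=0$, $P_M\in\mathbb R$, and $U|_{\theta=x_1+\phi}$ formally solves (1.1) when $\phi_t=P$. Moreover, $U_{\partial^\alpha\phi}=\Phi_\alpha$, and the linear part of $P$ is the Taylor series of the multiplier $\lambda$.*

*Proof.* On such series, $\partial_i$ acts as $\delta_{i1}\partial_\theta$ plus terms that raise the order by one, and $\partial_t$ raises the order by at least one. The coefficient of $M$ in (1.1) therefore reads
$$L(0)U_M-P_Mu_*'=\text{a function determined by coefficients of lower order}.$$
There are finitely many monomials of each order. By (H1) and the Fredholm alternative, these equations can be solved uniquely by induction. The terms linear in $\phi$ form a power series solution of the normalized problem $L(\nu)\Phi=\lambda\Phi$, and that solution is unique for the same reason. ∎

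**Lemma 2.3.** *Under each of (a)–(d), every nonlinear monomial of $P$ has index greater than one, with one exception. In case (b) with $q=q_c$, monomials $\phi_i\phi_{jk}$ of index one may occur.*

*Proof.* Nonlinear monomials have order at least two, so $\iota\ge q+1/m$. This settles (a).

In a gradient system, substitute $\nabla\phi=\kappa$ and set all higher derivatives to zero. This gives
$$P(\kappa)U_\theta=A((\mathbf e_1+\kappa)\partial_\theta)U+f(U). \tag{2.3}$$
The right side is orthogonal to $U_\theta$, so $P(\kappa)=0$. Thus $P$ contains no $\phi_i\phi_j$.

Suppose next that a reflection $R$ reverses $x_1$ and preserves $A$ and $u_*$. Then $\Phi_0^*$ is odd, and uniqueness makes $P$ equivariant under $\phi\mapsto-\phi\circ R$. Each quadratic monomial therefore has an odd number of derivatives in the reflected variables. For even rolls this again excludes $\phi_i\phi_j$.

In case (b), quadratic monomials thus have $\iota\ge q+3/(2m)$, with equality only at order three. The other nonlinear monomials have $\iota\ge2q+3/(2m)>1$.

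In case (c), uniqueness also forces an even number of $x'$-derivatives. Since $\omega_1=1/2$ and $\omega_i\ge1/4$, a nonlinear monomial with $\sum_j\omega(\alpha^j)<1$ would have to be some $\phi_i\phi_j$. Hence $\iota\ge q+1$.

In case (d), $q\ge1/2$. Quadratic monomials contain an $x_1$-derivative and at least one more derivative, so $\iota>q+1/2\ge1$. All others have $\iota>2q\ge1$. ∎

### 2.3 Truncation

Expand $U|_{\theta=x_1+\phi}$ in powers of $\phi$. The result is a formal series in all $\partial^\alpha\phi$, $|\alpha|\ge0$, with periodic coefficients in $x_1$. The *size* of a monomial is its degree plus its order.

Fix an integer $k_0\ge2+1/q$ and put $J=2mk_0$. Let $H[\phi]$ and $F[\phi]$ be the sums of the nonlinear terms of size at most $J$ in this series and in $P$, respectively. Let $H'[\phi]$ be the linearization of $H$. For band-limited $\phi$ define the residual
$$\mathcal R[\phi]=LH[\phi]+\mathcal N(\mathcal E\phi+H[\phi])-\mathcal E\mathbf 1F[\phi]-H'[\phi]\big(\lambda\phi+\mathbf 1F[\phi]\big).$$

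**Lemma 2.4.** *$\mathcal R$ is a finite sum of $k$-linear maps $\mathcal M$ with $k\ge2$, evaluated on the diagonal. Each of them either satisfies*
$$|\mathcal M(\phi^1,\dots,\phi^k)|_s\le C\sum_j|\rho\phi^j|_s\prod_{i\ne j}|\phi^i|_1, \tag{2.4}$$
*or has $k\ge k_0$ and is bounded by $C|\phi^1|_s\prod_{i>1}|\phi^i|_1$.*

*Proof.* First replace $\mathcal E$ and $\lambda$ by their Taylor polynomials of degree $J$, and $\mathbf 1$ by the identity. The resulting differential polynomial has no linear terms. It is a truncation of the nonlinear part of the formal identity in Lemma 2.2. Differentiation, multiplication and the substitution $\phi_t=P$ never lower the size. Hence all its monomials have size greater than $J$.

Such a monomial either has degree at least $k_0$ or has a factor with at least $2m$ derivatives. Since $|\nu|^{2m}\le C\rho(\nu)$ for $|\nu|\le r$, Young's inequality gives the claim for these terms.

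Every term created by the replacements contains a multiplier of size $O(|\nu|^{J+1})$, acting on $\phi$ or on $F[\phi]$. This includes $1-\mathbf 1$, which vanishes for $|\nu|\le r$. Since $F$ has constant coefficients, the frequency of each of its monomials is the sum of the frequencies $\nu^j$ of the factors. The multiplier is thus bounded by $C\sum_j\rho(\nu^j)$, and (2.4) follows. ∎

## 3 Proof of the stability theorems

We look for a solution of the form
$$v=\mathcal E\phi+H[\phi]+z,\qquad \phi_t=\lambda\phi+\mathbf 1F[\phi]+g, \tag{3.1}$$
with $\phi$ and $g$ band-limited. Then (1.2) becomes $z_t=Lz+G-\mathcal Eg$, where
$$G=\mathcal R[\phi]+\mathcal N(\mathcal E\phi+H[\phi]+z)-\mathcal N(\mathcal E\phi+H[\phi])-H'[\phi]g .$$
We choose $g=\Pi G$, which leaves only damped modes in the equation for $z$.

For small $v_0$, the equation $\phi_0=\Pi v_0-\Pi H[\phi_0]$ has a band-limited solution of size $O(\delta)$ in $X_p$, by contraction. Then $z_0=v_0-\mathcal E\phi_0-H[\phi_0]$ satisfies $\Pi z_0=0$. It remains to solve
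$$\begin{aligned}
\phi(t)&=e^{t\lambda}\phi_0+\int_0^te^{(t-\sigma)\lambda}h(\sigma)\,d\sigma,\qquad h:=\mathbf 1F[\phi]+\Pi G,\\
z(t)&=e^{tL}z_0+\int_0^te^{(t-\sigma)L}(1-\mathcal E\Pi)G(\sigma)\,d\sigma,\\
g&=\Pi G .
\end{aligned}\tag{3.2}$$

**The space $\mathcal X$.** Fix $a\in(0,1)$ with $q+a>1$. For $s\in\{1,p\}$ put $q_1=q$ and $q_p=0$. Let $\mathcal X$ be the Banach space of triples $(\phi,z,g)$, with $\phi$ and $g$ band-limited, that are continuous in $t$ for $|\cdot|_1$ and have finite norm
$$\sup_{t\ge0}\max_{s\in\{1,p\}}\tau^{q_s}\Big(|\phi|_s+\tau^a|\rho^a\phi|_s+\tau^{q+a}\big(|z|_s+|g|_s\big)\Big).$$
Since $|\nu^\alpha|\le\rho^{\omega(\alpha)}$, Hölder's inequality gives on the unit ball
$$|\partial^\alpha\phi|_s\le C\tau^{-q_s-\min(\omega(\alpha),a)}. \tag{3.3}$$

**Proposition 3.1.** *The right side of (3.2) is the sum of a fixed element of $\mathcal X$ of norm at most $C\delta$ and finitely many bounded multilinear maps on $\mathcal X$ of degree at least two.*

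*Proof.* The terms with $\phi_0$ and $z_0$ are bounded by Lemma 2.1. For the multilinear terms we take all arguments in the unit ball.

*Estimate of $G$.* Lemma 2.4, together with $\rho\le C\rho^a$ and $(k_0-1)q\ge q+a$, bounds $\mathcal R$ by $C\tau^{-q_s-q-a}$. Every other term of $G$ has a factor $z$ or $g$ and at least one further factor. Hence
$$|G|_s\le C\tau^{-q_s-q-a}.$$
By (2.1), this gives the required bounds for $z$ and $g$.

*Irrelevant terms.* Let $M$ be a monomial of $F$ with $\iota(M)>1$. If all its factors have $\omega(\alpha)\le a$, then (3.3) gives $|M|_s\le C\tau^{-q_s-\iota(M)}$. Otherwise it gives $|M|_s\le C\tau^{-q_s-q-a}$. So these monomials and $\Pi G$ form a part $h_1$ of $h$ with
$$|h_1|_s\le C\tau^{-q_s-1-\epsilon} \tag{3.4}$$
for some $\epsilon>0$.

Let $b\in\{0,a\}$ and split the time integral at $t/2$. Use $|h_1|_p$ on the first half and $|h_1|_s$ on the second. By (2.2), the contribution to $|\rho^b\phi|_s$ is at most
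$$C\tau^{-q_s-b}\int_0^{t/2}(1+\sigma)^{-1-\epsilon}d\sigma+C\tau^{-q_s-1-\epsilon}\int_{t/2}^t(1+t-\sigma)^{-b}d\sigma\le C\tau^{-q_s-b}.$$
The last step uses $b<1$.

*Critical terms.* By Lemma 2.3, the remaining monomials have the form
$$\phi_i\phi_{jk}=\tfrac12\big[\partial_j(\phi_i\phi_k)+\partial_k(\phi_i\phi_j)-\partial_i(\phi_j\phi_k)\big],\qquad q+\omega_i+\omega_j+\omega_k=1 .$$
All factors have $\omega(\alpha)\le1-q<a$. Thus
$$|\phi_i\phi_k|_p\le C\tau^{-1+\omega_j},\qquad |\partial_j(\phi_i\phi_k)|_s\le C\tau^{-q_s-1}.$$
On the first half of the time integral we put $\partial_j$ on the semigroup. The contribution is then at most
$$C\tau^{-q_s-b-\omega_j}\int_0^{t/2}(1+\sigma)^{-1+\omega_j}d\sigma+C\tau^{-q_s-1}\int_{t/2}^t(1+t-\sigma)^{-b}d\sigma\le C\tau^{-q_s-b}.\qquad∎$$

**Proof of Theorem 1.1.** By Proposition 3.1, (3.2) is a contraction on a ball of radius $C\delta$ when $\delta$ is small. At the fixed point, $\phi$ is $C^1$ in time and band-limited. Hence (3.1) defines a mild solution of (1.2) with data $v_0$, continuous for $|\cdot|_1$. Such solutions are unique because $\mathcal N$ is locally Lipschitz in this norm. Finally $|v|_s\le C\delta\tau^{-q_s}$, which gives (1.4). ∎

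**Proof of Theorem 1.2.** Here $q=\gamma$. By (3.3) and the definition of $\mathcal X$,
$$|v-u_*'\phi|_1\le C|\nabla\phi|_1+|H[\phi]|_1+|z|_1=o(t^{-\gamma}).$$
So it suffices to study $\hat\phi$ in $L^1$.

If $\hat w$ is bounded and continuous at $0$, scaling and dominated convergence give, for each fixed $\sigma$,
$$t^\gamma\big\|1_{|\nu|\le r}\,e^{(t-\sigma)\lambda}\hat w-\hat w(0)e^{-t\lambda_0}\big\|_{L^1}\to0. \tag{3.5}$$
Proposition 3.1 gives $|\phi-e^{t\lambda}\Pi v_0|_1\le C\delta^2\tau^{-\gamma}$. The function $\widehat{\Pi v_0}$ is continuous at $0$, with value $(2\pi)^{-n}\mu_0$. This proves the first claim.

For the second claim there are no critical terms, so $h$ satisfies (3.4) with a factor $\delta^2$. A product of two or more elements of $X_\infty$ has a continuous Fourier transform. Since
$$h=\Pi\big(LH[\phi]+\mathcal N(v)-H'[\phi]\phi_t\big),$$
both $\hat h(\sigma,\cdot)$ and $\hat\phi_0$ are continuous at $0$.

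The part $\sigma>t/2$ of the integral in (3.2) is $O(t^{-\gamma-\epsilon})$ in $|\cdot|_1$. On $\sigma\le t/2$ we apply (3.5) and dominated convergence, with the integrable majorant $C|h(\sigma)|_\infty$. The claim follows with
$$\mu_\infty=(2\pi)^n\Big(\hat\phi_0(0)+\int_0^\infty\hat h(\sigma,0)\,d\sigma\Big).\qquad∎$$

## 4 Proof of the instability theorem

Assume the hypotheses of Theorem 1.3. Then $m\ge2$, because $0<q<q_c$. The system has an energy density $\mathsf e$, equal to $V(u)$ plus a quadratic form in the derivatives of $u$ of orders $0$ to $l$. For $v\in H^\infty$ put $\mathcal Q(v)=-\int v\cdot Lv\ge0$ and
$$E(v)=\tfrac12\mathcal Q(v)+\int\Big(V(u_*+v)-V(u_*)-V'(u_*)v-\tfrac12V''(u_*)[v,v]\Big).$$
Then (1.2) reads $v_t=-E'(v)$. For compactly supported $v$, integration by parts gives $E(v)=\int(\mathsf e(u_*+v)-\mathsf e(u_*))$.

### 4.1 The energy in phase coordinates

Let $\mathcal E_m\psi=\sum_{|\alpha|<m}\Phi_\alpha\partial^\alpha\psi$. Given $\psi,\zeta\in H^\infty$ with $\|\nabla\psi\|_\infty<1/2$, define $v$ by
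$$(u_*+v)\circ\Psi=u_*+z,\qquad \Psi(y)=y+\psi(y)\mathbf e_1,\qquad z=w+u_*'\psi,\qquad w=\zeta-\mathcal E_m\psi. \tag{4.1}$$
Note that $z$ contains no undifferentiated $\psi$.

Change variables by $x=\Psi(y)$, so that $dx=(1+\psi_1)dy$ and $\partial_{x_i}=\partial_{y_i}-\psi_i(1+\psi_1)^{-1}\partial_{y_1}$. The energy density becomes a smooth function $\tilde{\mathsf e}(y_1,\mathbf j)$, periodic in $y_1$. Here $\mathbf j=(\mathbf j_\psi,\mathbf j_\zeta)$ lists the derivatives of $\psi$ of orders $1$ to $l+m$ and those of $\zeta$ of orders $0$ to $l$.

To first order $v=w$, and $E'(0)=0$. Taylor's formula therefore gives
$$E(v)=\tfrac12\mathcal Q(w)+\int\mathsf r_3(y_1,\mathbf j)\,dy+\int\mathsf r_4(y_1,\mathbf j)\,dy, \tag{4.2}$$
first for compact supports and then by density. The function $\mathsf r_3$ is a cubic form in $\mathbf j$, and $|\mathsf r_4|+|\mathbf j||\partial_{\mathbf j}\mathsf r_4|\le C|\mathbf j|^4$ for small $\mathbf j$.

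Let $\mathsf c(\mathbf j_\psi)$ be the mean over $y_1$ of $\mathsf r_3(y_1,\mathbf j_\psi,0)$. If $\hat\psi$ is supported in $|\nu|\le2r$, these two functions have the same integral, because $6r<1$.

Write $\|\psi\|_\rho^2=\sum_i\|\partial_i^{m_i}\psi\|_2^2$. The symbol of $\mathcal E_m$ differs from $\Phi(\nu)$ by $O(|\nu|^m)=O(\rho^{1/2})$. Hence (H3) gives
$$\mathcal Q(\mathcal E_m\psi)\le C\|\psi\|_\rho^2\qquad\text{if }\operatorname{supp}\hat\psi\subset\{|\nu|\le2r\}. \tag{4.3}$$

**Lemma 4.1.** *The coefficient of $\psi_d^3$ in $\mathsf c$ is $c_*=-\frac16\partial_d^3W(0)\ne0$.*

*Proof.* The implicit function theorem, applied to (2.3), yields the stationary profiles
$$U_\kappa=u_*+\sum_i\kappa_i\Phi_{\mathbf e_i}+O(|\kappa|^2).$$
Each is a critical point of the mean energy at fixed $\kappa$.

Evaluate $\tilde{\mathsf e}$ at $\psi=sy_d$ and $\zeta=0$. Then (4.1) describes a periodic function with $\kappa=-s\mathbf e_d/(1+s\delta_{1d})$ and profile $u_*-s\Phi_{\mathbf e_d}=U_\kappa+O(s^2)$. The mean of $\tilde{\mathsf e}$ is therefore $(1+s\delta_{1d})W(\kappa)+O(s^4)$.

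The coefficient of $s^2$ is $\frac12\partial_d^2W(0)$. It is also the coefficient of $\nu_d^2$ in the symbol of the quadratic form $\frac12\mathcal Q(\mathcal E_m\psi)$. This vanishes by (4.3), since $m_d\ge2$. The coefficient of $s^3$ is then $-\frac16\partial_d^3W(0)$. ∎

**Lemma 4.2.** *For small $\eta$, every $v\in H^\infty$ with $\|v\|_{C^l}\le\eta$ has a representation (4.1) in which $\psi$ is band-limited and*
$$\|\psi\|_s\le C\|v\|_s\ \ (s=2,\infty),\qquad \|w\|_2\le(1+C\eta)\|v\|_2,\qquad \|\mathbf j\|_\infty\le C\eta,$$
$$\|\psi\|_\rho^2+\|\zeta\|_{H^l}^2\le C\mathcal Q(w). \tag{4.4}$$

*Proof.* Let $\chi$ be a smooth even cutoff, supported in $|\nu|\le r$ and equal to one for $|\nu|\le r/2$. We solve
$$\psi=-\chi(-i\partial)(\Phi_0^*\cdot w),\qquad w=v\circ\Psi+u_*(y_1+\psi)-u_*-u_*'\psi .$$
Consider band-limited $\psi$ with $\|\psi\|_s\le C\|v\|_s$ for $s=2,\infty$. Bernstein's inequality gives $\|\nabla\psi\|_\infty\le C\eta$, so $\|w\|_s\le(1+C\eta)\|v\|_s$. The map thus preserves this set. Its Lipschitz constant in $L^\infty$ is $O(\eta)$, so it has a fixed point. Put $\zeta=w+\mathcal E_m\psi$. Then (4.1) and the first line of estimates hold.

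We prove (4.4) on each Bloch fiber. For $|\nu|\ge r/2$, (H1) and Gårding's inequality show that $\mathcal Q$ controls the $H^l$ norm of $w$, and hence $\psi$ and $\zeta$.

For $|\nu|<r/2$, write $\mathcal Bw=\alpha\Phi(\nu)+w^\perp$ with $w^\perp\perp\Phi(\nu)$. Then $\mathcal Q$ controls $\rho|\alpha|^2+\|w^\perp\|_{H^l}^2$. The normalization of $\Phi$ gives $\hat\psi=-\alpha-\langle w^\perp,\Phi_0^*\rangle$. Consequently
$$\|\mathcal B\zeta\|_{H^l}\le C\big(|\nu|^m|\alpha|+\|w^\perp\|_{H^l}\big),$$
and (4.4) follows. ∎

### 4.2 A gradient inequality

**Proposition 4.3.** *There is $\eta>0$ such that every $v\in H^\infty$ with $\|v\|_{C^l}\le\eta$ satisfies*
$$-3E(v)\le\tfrac65\|E'(v)\|_2\|v\|_2+\beta(v)\|v\|_2^2. \tag{4.5}$$
*Here $\beta=0$ if $m_i\le2$ for all $i\ne d$. Otherwise $\beta(v)=C\|v\|_\infty^{\varkappa}$ with $\varkappa=2m/(m-2)$.*

*Proof.* We choose $r$ first and $\eta$ afterwards. Use the representation of Lemma 4.2, and abbreviate
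$$\mathcal Q=\mathcal Q(w),\qquad Y=\sum_i\|\psi_i\|_4^4,\qquad Y'=\sum_{i\ne d}\|\psi_i\|_4^4.$$
Bernstein's inequality and (4.4) give $\|\mathbf j\|_4^4\le C(Y+\eta^2\mathcal Q)$. We differentiate (4.2) with respect to $(\psi,\zeta)$ in two directions.

*First direction: $(\psi,\zeta)$.* By homogeneity, the derivative $D_1$ satisfies
$$D_1-3E=-\tfrac12\mathcal Q+\int(\mathbf j\cdot\partial_{\mathbf j}\mathsf r_4-3\mathsf r_4)\le-\tfrac12\mathcal Q+C_1(Y+\eta^2\mathcal Q). \tag{4.6}$$
The second direction will cancel the term $C_1Y$.

*Second direction: $(\varphi,0)$, where $\varphi=\psi\psi_d=\frac12\partial_d(\psi^2)$.* Call the derivative $D_2$. The transform $\hat\varphi$ is supported in $|\nu|\le2r$. The one-dimensional Moser inequality $\|\partial_i^{m_i}(\psi^2)\|_2\le C\|\psi\|_\infty\|\partial_i^{m_i}\psi\|_2$ and Bernstein's inequality give
$$\|\varphi\|_\rho\le C\eta\,\mathcal Q^{1/2},\qquad \|\mathbf j_\varphi\|_4\le C\eta\,Y^{1/4}.$$

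By (4.3) and Cauchy–Schwarz, the quadratic part of (4.2) contributes $O(\eta\mathcal Q)$ to $D_2$. The terms of $\mathsf r_3$ that contain $\mathbf j_\zeta$ contribute at most $C\|\mathbf j_\varphi\|_4\|\mathbf j_\zeta\|_2\|\mathbf j\|_4$. The remainder $\mathsf r_4$ contributes at most $C\|\mathbf j_\varphi\|_4\|\mathbf j\|_4^3$. Both bounds are $O(\eta(Y+\mathcal Q))$.

There remains the variation of $\int\mathsf c$. Let $\mathsf c_\alpha$ be the derivative of $\mathsf c$ with respect to the variable $\partial^\alpha\psi$. Since $\mathsf c$ has constant coefficients, $\sum_\alpha\mathsf c_\alpha\partial^\alpha\psi_d=\partial_d\mathsf c$. An integration by parts gives
$$\int\sum_\alpha\mathsf c_\alpha\,\partial^\alpha(\psi\psi_d)=\int\Big(-\psi_d\,\mathsf c+\sum_\alpha\mathsf c_\alpha\big(\partial^\alpha(\psi\psi_d)-\psi\,\partial^\alpha\psi_d\big)\Big).$$
The integrand on the right is a quartic form in derivatives of $\psi$ of order at least one. The coefficient of $\psi_d^4$ is $-c_*+3c_*=2c_*$. Every other monomial contains some $\psi_i$ with $i\ne d$, or a derivative of order at least two.

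Bernstein's inequality gives $\|\partial^\alpha\psi\|_4\le C_0r^{|\alpha|-1}Y^{1/4}$ with $C_0$ independent of $r$. So the other monomials contribute at most $C_0'(rY+Y^{3/4}Y'^{1/4})$, with $C_0'$ independent of $r$. For small $r$, and then small $\eta$, we obtain
$$D_2/c_*\ge Y-CY'-C\eta\mathcal Q. \tag{4.7}$$

*Combination.* Take the direction $(\dot\psi,\dot\zeta)=(\psi-C_1\varphi/c_*,\ \zeta)$, and let $\dot v$ be the corresponding variation of $v$. By (4.6) and (4.7),
$$\int E'(v)\cdot\dot v\le3E-\tfrac14\mathcal Q+CY'. \tag{4.8}$$
Differentiating (4.1) gives
$$\dot v\circ\Psi=w+\frac{C_1}{c_*}\mathcal E_m\varphi+\big(u_*'-(\partial_1u)\circ\Psi\big)\dot\psi .$$
The last two terms are $O(\eta\|v\|_2)$ in $L^2$. Hence $\|\dot v\|_2\le\frac65\|v\|_2$ for small $\eta$.

Finally, integration by parts gives $\|\psi_i\|_4^4\le9\|\psi\|_\infty^2\|\psi_{ii}\|_2^2$. If $m_i\le2$, this is $O(\eta^2\mathcal Q)$ by (4.4). If $m_i\ge3$, interpolation and Young's inequality bound it by
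$$C\|\psi\|_\infty^2\|\psi\|_2^{2-4/m_i}\mathcal Q^{2/m_i}\le\epsilon\mathcal Q+C_\epsilon\|v\|_\infty^\varkappa\|v\|_2^2$$
for any $\epsilon>0$. Inserting these bounds in (4.8) proves (4.5). ∎

### 4.3 Escape of data with negative energy

**Lemma 4.4.** *For all large $T$ there is a Schwartz function $v_0$ with*
$$\|v_0\|_{C^l}\le CT^{-q_c},\qquad \|v_0\|_{X_p}\le CT^{q-q_c},\qquad -E(v_0)\ge\frac{\|v_0\|_2^2}{C_2T}>0 .$$

*Proof.* In (4.1) take $\zeta=0$ and
$$\psi(y)=T^{-q_c}\psi^0(y_1/T^{\omega_1},\dots,y_n/T^{\omega_n}),$$
where $\psi^0$ is real and $\widehat{\psi^0}\in C_c^\infty$. Let $\mathsf c_0$ be the part of $\mathsf c$ formed by three first derivatives in directions with $m_i=m$.

We have $3q_c+3/(2m)=2q_c+1$ and $4q_c+2/m>2q_c+1$. So (4.2) and (4.3) give
$$E(v_0)\le T^{\gamma-2q_c-1}\Big(C\|\psi^0\|_\rho^2+\int\mathsf c_0(\nabla\psi^0)+o(1)\Big).$$
Choose $\psi^0$ as a product of a function of $y_d$ and a function of the other variables, with $c_*\int(\partial_d\psi^0)^3<0$. This is possible by density. Stretching the other variables makes $\int\mathsf c_0(\nabla\psi^0)$ negative. Multiplying $\psi^0$ by a large constant then makes the bracket negative.

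Now invert $\Psi$ in the variables $X_i=x_i/T^{\omega_i}$, where it tends to the identity. This gives $v_0(x)=T^{-q_c}V_T(x_1,X)$, with $V_T$ periodic in its first argument and bounded in $C^\infty(\mathbb T;\mathcal S(\mathbb R^n))$. A Fourier series in that argument yields $|v_0|_s\le CT^{(1-1/s)\gamma-q_c}$. The three bounds follow. ∎

**Proof of statements 1 and 2 of Theorem 1.3.** Start from the data of Lemma 4.4. By parabolic smoothing there is $\eta_0>0$ such that, as long as $\|v\|_\infty\le\eta_0$, the solution continues in $H^\infty$ with $\|v\|_{C^l}\le\eta$. On this time interval define
$$R(t)=\|v_0\|_2+\int_0^t\|v_t\|_2,\qquad \sigma=-E(v)/R^2,\qquad y=R'/R .$$
Since $\frac d{dt}E=-\|v_t\|_2^2$, we have $\sigma>0$ and $\sigma'=y^2-2\sigma y$. Since $\|v\|_2\le R$, inequality (4.5) gives $y\ge\frac52\sigma-\beta$.

If $\beta\le\sigma/20$, then $y\ge2.45\,\sigma$ and $\sigma'\ge\sigma^2$. Otherwise $\sigma'\ge-\sigma^2\ge\sigma^2-40\beta\sigma$. In both cases
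$$\sigma'\ge\sigma^2-40\beta\sigma.$$
With $I(t)=40\int_0^t\beta$, this says $(e^{-I}/\sigma)'\le-e^{-I}$. Hence
$$\int_0^te^{-I}\le\frac1{\sigma(0)}\le C_2T. \tag{4.9}$$
If $\beta=0$, the solution must reach $\|v\|_\infty=\eta_0$ by time $C_2T$. This proves statement 2, and statement 1 in that case.

In the remaining case $m\ge3$. Suppose that (1.4) holds. For large $T$ the solution then stays below $\eta_0$. Since $q_c\varkappa=(2m-3)/(m-2)>1$,
$$I(2C_2T)\le CT^{(q-q_c)\varkappa}\int_0^{2C_2T}(1+t)^{-q\varkappa}dt\le C\big(T^{(q-q_c)\varkappa}+T^{1-q_c\varkappa}\big)\log T\to0 .$$
This contradicts (4.9) at $t=2C_2T$. ∎

### 4.4 Unstable rolls of every spectral type

We prove the last assertion of Theorem 1.3. Fix $d$ with $m_d=m$. Let $\mathsf s$ be the Taylor polynomial of $\sqrt{1+s}-1$ of some odd degree $k\ge m$. Then $\mathsf s(s)\ge\sqrt{1+s}-1$ for $s\ge0$. Take $l>3k$ and put
$$\mathsf p(\xi)=\xi_d^3+\mathsf p_0(\xi),\qquad \mathsf p_0(\xi)=\mathsf s(\xi_d^6)+\rho(\xi)+|\xi|^{2l}.$$
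With $\nabla_*=\nabla-i\mathbf e_1$, the Ginzburg–Landau type equation
$$u_t=-\mathsf p(-i\nabla_*)u+u-|u|^2u,\qquad u\in\mathbb C\cong\mathbb R^2,$$
is a gradient system of the form (1.1) with the roll $e^{ix_1}$.

After division by $e^{ix_1}$, the linearization has constant coefficients and eigenvalues
$$\lambda_\pm(\xi)=-1-\mathsf p_0(\xi)\pm\sqrt{1+\xi_d^6}.$$
Here $\lambda_-\le-2$ and $\lambda_+\le-\rho$ everywhere, and $\lambda_+=-\rho+o(\rho)$ at $0$. So (H1)–(H3) hold. Moreover $W=-\frac14(1-\mathsf p)^2$, so $\partial_d^3W(0)=3$. This suffices if $m_i\le2$ for all $i\ne d$.

In general, add an unknown $h\in\mathbb C^n$, and add to the energy density
$$\tfrac12|h-\nabla_*u|^2+\tfrac12|\nabla_*^lh|^2-\Lambda|h|^4 .$$
The new system has the roll $(e^{ix_1},0)$. The added quadratic terms are nonnegative and control $h-\nabla_*u$. On a mode of frequency $\xi$ with $h=\nabla_*u$, they are $O(|\xi|^{2l+2})$. Hence (H1)–(H3) persist.

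On the nearby rolls $h=i\kappa u+O(|\kappa|^3)$. So $W$ changes by $O(|\kappa|^4)$, and the $h$-component of $z$ in (4.1) is
$$z^h=-ie^{iy_1}\nabla\psi+\zeta^h+\text{terms with higher derivatives of }\psi .$$
For small $r$, Bernstein's inequality and (4.4) give $\|z^h\|_4^4\ge cY-C\eta^2\mathcal Q$.

The parameter $\Lambda$ enters (4.2) only through the term $-\Lambda(1+\psi_1)|z^h|^4$ of $\mathsf r_4$. This adds $-\Lambda\int(1+2\psi_1)|z^h|^4$ to (4.6). Choose $\Lambda$ large and then $\eta$ small. We get $D_1\le3E$, so the first direction alone yields (4.5) with $\beta=0$. Section 4.3 now gives the instability. ∎

## Appendix A Proof of estimate (2.1)

Identify $\mathcal Bv(\nu)$ with its Fourier coefficients, so that $|v|_s$ is the norm of $L^s(\Omega,\ell^s)$. For $t\le2$, the semigroup of $A$ is diagonal, with entries bounded by $Ce^{-ct|\nu+j\mathbf e_1|^{2l}}$. It is bounded on $\ell^s$ and maps $\ell^\infty$ to $\ell^1$ with norm at most $Ct^{-1/2}$.

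Multiplication by $f'(u_*)$ is bounded on every $\ell^s$. By Duhamel's formula, $e^{tL(\nu)}$ is bounded on $\ell^s$ for $t\le2$, and $e^{L(\nu)}:\ell^\infty\to\ell^1$ is bounded, both uniformly in $\nu$. Splitting off a factor $e^{L(\nu)}$ on each side, we need only prove (2.1) on $\ell^2$.

For $|\nu|\ge R$ with $R$ large, this follows from ellipticity. On $\{|\nu|\le r\}$ consider $e^{L(\nu)}$ with its critical eigenprojection removed. On $\{r\le|\nu|\le R\}\cap\Omega$ consider $e^{L(\nu)}$ itself. Each family is norm continuous on a compact set, and has spectral radius less than one by (H1). Its powers therefore decay at a uniform exponential rate. ∎

## Appendix B Proof of Corollary 1.4

The reduction below follows Mielke [3]. We include it to obtain the fourth-order behavior at both boundaries.

Rescale $x_1\to kx_1$ and put $K=(k^2-1)/\varepsilon$, with $K^2\le3/8$. By the Lyapunov–Schmidt construction of the rolls [3, 17], $u_p$ is even and $u_p/\varepsilon$ is analytic in $(\varepsilon,K)$. Its value at $\varepsilon=0$ is $\sqrt{4(1-K^2)/3}\,\cos\xi$.

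Let $s_j=k^2(j+\nu_1)^2+|\nu'|^2-1$. Up to a bounded error $O(\varepsilon)$, the operator $-\varepsilon^{-2}L(\nu)$ has the following entries in the Fourier basis. The diagonal entries are $s_j^2/\varepsilon^2+1-2K^2$, and the entries coupling $j$ with $j\pm2$ equal $1-K^2$.

Suppose that for each $j$ one of $|s_j|$ and $|s_{j+2}|$ is at least $6\varepsilon$. Since $1-2K^2\ge1/4$, the inequality $2|z||z'|\le|z|^2/16+16|z'|^2$ shows that the operator is positive.

Otherwise, the identity $s_{j+2}-s_j=4k^2(j+1+\nu_1)$ forces $j=-1$. It also confines $X=2\nu_1/\varepsilon$ and $Y=|\nu'|^2/\varepsilon$ to a fixed bounded set. The block of modes $j\ne\pm1$ is then at least $c\varepsilon^{-2}$, and its Schur complement is
$$\begin{pmatrix}(K+Y+X)^2+1-2K^2&1-K^2\\ 1-K^2&(K+Y-X)^2+1-2K^2\end{pmatrix}+O(\varepsilon),$$
with an error analytic in $(X,Y,K)$.

The trace of this matrix is positive. Its determinant $D$ is even in $X$ by reflection symmetry, and vanishes at $X=Y=0$ by translation symmetry. Expanding gives
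$$D=c_1X^2+c_2Y+2(1-K^2)Y^2+(Y^2+2KY-X^2)^2+O\big(\varepsilon(X^4+Y^2)\big),$$
where $c_1=2(1-3K^2)+O(\varepsilon)$ and $c_2=4K(1-K^2)+O(\varepsilon)$ in $C^1$ as functions of $K$.

The zero of $c_2$ is the zigzag boundary, and the zeros of $c_1$ are the Eckhaus boundaries. For $n=1$ we have $Y=0$, and $c_2$ plays no role. On the stable interval $c_1\ge0$ and $c_2Y\ge0$, so
$$D\asymp c_1X^2+c_2Y+X^4+Y^2 .$$
This proves (H1). Near $\nu=0$, the simple eigenvalue $-\lambda$ equals $D$ times a positive function. Thus (H2) and (H3) hold with the exponents in the table.

Equation (1.3) is gradient. Cases (a), (c) and (b) of Theorem 1.1 give stability in the three rows, in that order.

Finally, inserting the roll in the energy gives
$$W=-\tfrac16\varepsilon^4\big((1-K^2)^2+O(\varepsilon)\big),$$
with an error analytic in $K$. The wave vector $(1+\kappa_1)\mathbf e_1$ corresponds to $K=(k^2(1+\kappa_1)^2-1)/\varepsilon$. Hence $\partial_1^3W(0)=-32\varepsilon K+O(\varepsilon^2)$, which is nonzero at the Eckhaus boundaries. There $q_c=1/4$, and statement 2 of Theorem 1.3 applies with $d=1$. ∎
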